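\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\par\vspace{0.5cm}\noindent\textbf{#1}\ }
\newcommand{\aside}[1]{\par\vspace{0.5cm}\noindent\textsl{#1}\ }

\begin{document}
\title{\textbf{On the rational functions which are topological zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local topological zeta function of a polynomial or an ideal lies in
$\Q(s)$, has only negative rational poles, takes the value $1$ at $0$ and
vanishes at infinity. We prove the converse: every such function is the
zeta function of an isolated hypersurface singularity. If the poles lie in
$[-A,0)$ and have order at most $K$, then any number $n\geq 2A+K+7$ of
variables will do. Neither the coefficient of $A$ nor that of $K$ can be
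lowered.
\end{abstract}

\section{Introduction}

Let $f$ be a nonzero complex polynomial in $n$ variables with $f(0)=0$, and
let $\pi:Y\to\A^n$ be an embedded resolution of $\{f=0\}$. Write
$\sum N_iE_i$ for the divisor of $f\circ\pi$ and $\sum(\nu_i-1)E_i$ for the
relative canonical divisor. For a set $I$ of indices, let $E_I^\circ$ be the
set of points which lie on $E_i$ exactly for $i\in I$. Denef and Loeser
\cite{DL92} proved that
\[
Z_f(s)=\sum_I\chi\bigl(E_I^\circ\cap\pi^{-1}(0)\bigr)
\prod_{i\in I}\frac{1}{\nu_i+N_is}
\]
does not depend on $\pi$. This is the local topological zeta function of
$f$. With a principalization in place of $\pi$, the same formula defines the
zeta function of a nonzero ideal which vanishes at the origin.

Call $R\in\Q(s)$ \emph{admissible} if its poles are negative rational
numbers, $R(0)=1$ and $R(\infty)=0$. Every local topological zeta function is
admissible. Two of the conditions can be read off from the formula. The value
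at $0$ is $1$ because there the sum no longer involves $f$ and can be
computed with $\pi$ the identity.

The monodromy conjecture predicts that the poles of $Z_f$ give eigenvalues of
monodromy; see \cite{Veys} for a survey. It has led to a good deal of work on
what these poles can be. We recall two lines of this work before we state our
result.

The first line looks for restrictions. The order of a pole is at most $n$, and
poles of order $n$ are very special \cite{NX}. Segers and Veys \cite{SV} found
the smallest poles for $n=2$ and $n=3$. Segers \cite{Segers} proved that there
is no pole less than $-n/2$ if $n\geq2$, and a motivic version is in
\cite{SVV}. By studying the fibres of the truncation maps between jet schemes,
Cobo and Segers \cite[Theorem 10(a)]{CS} extended this to an ideal with $c<n$
generators, where the bound becomes $-(n+c-1)/2$.

The second line constructs poles. Lemahieu, Segers and Veys \cite{LSV} proved
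that each rational number in $[-(n-1)/2,0)$ is a pole for some polynomial in
$n$ variables. Van Proeyen and Veys \cite{VPV} determined the numbers which
occur for ideals in two variables. These are the closest earlier results known
to us. They prescribe the position of one pole, and they leave its residue and
the other poles uncontrolled.

We prescribe the whole function. Theorem 7 says that \emph{a rational function
is a local topological zeta function if and only if it is admissible}, and
that it then comes from a polynomial over $\Q$ with an isolated singularity.
If the poles lie in $[-A,0)$ and have order at most $K$, this polynomial
exists in every dimension
\[
n\geq 2A+K+7 .
\]
The bound does not depend on the number of poles or on their residues. For
example, in dimension $n\geq9$ every admissible function with simple poles in
$[-n/2+4,0)$ occurs, while no pole less than $-n/2$ can occur. In Corollary 8
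we characterize the zeta functions of rational hypersurface singularities, and
we give a similar converse to the bound of Cobo and Segers for complete
intersections.

The difficulty is to remove the poles that a construction creates along the
way. We do this with a singularity $g$ whose zeta function is that of a smooth
point. The zeta function of the sum $f(x)+g(y)$ then ignores every divisor in
a resolution of $f$ whose multiplicity is prime to a certain integer $D$
(Proposition 3). On such a divisor we can place many singularities of our
choice, and their contributions add up (Proposition 5). An arithmetic choice
of the parameters produces all rational coefficients (Proposition 6).

Section 2 sets up the calculus that we need. Its formulas are variants of
known ones, and we indicate their origin there. Section 3 contains the
construction, and Section 4 the main results. We do not claim that the
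constant $7$ is optimal. The cancellations take place at the level of Euler
characteristics, so we obtain no classification of motivic or $p$-adic zeta
functions, and we prove no new case of the monodromy conjecture.

\section{Results involving the multiplicities}

An \emph{exponential polynomial} is a finite sum
$\varphi(u)=\sum_\alpha F_\alpha(u)\exp(-\alpha u)$ with
$\alpha\in\Q_{>0}$ and $F_\alpha\in\Q[u]$. Its \emph{exponents} are the
$\alpha$ with $F_\alpha\neq0$. We put
\[
\widehat\varphi(s)=\int_0^\infty\varphi(u)\exp(-su)\,du,
\qquad
\overline\varphi(u)=\int_u^\infty\varphi(u')\,du'.
\]
The map $\varphi\mapsto\widehat\varphi$ is a bijection onto the set of
functions in $\Q(s)$ which vanish at infinity and have only negative rational
poles. The order of the pole $-\alpha$ is $1+\deg F_\alpha$. The transform of
$\overline\varphi$ is $(\widehat\varphi(0)-\widehat\varphi(s))/s$.

We will compute on partial resolutions, so we allow more general data. Let $X$
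be a normal irreducible complex variety, $f\neq0$ a regular function on $X$,
and $x$ a point with $f(x)=0$. Let $\omega\neq0$ be a rational form of top
degree which is regular on a resolution of $X$. Take a proper birational
$\pi:Y\to X$ with $Y$ nonsingular, and a simple normal crossings divisor
$\bigcup E_i$ on $Y$, such that
\[
\mathrm{div}(\pi^*f)=\sum N_iE_i,\qquad
\mathrm{div}(\pi^*\omega)=\sum(\nu_i-1)E_i .
\]
Here $N_i\geq0$ and $\nu_i\geq1$. Put $N_I=\gcd_{i\in I}N_i$. For $j\geq1$,
define the exponential polynomial $\rho_j$ by
\[
\widehat\rho_j(s)=\sum_{I:\,N_I=j}\chi\bigl(E_I^\circ\cap\pi^{-1}(x)\bigr)
\prod_{i\in I}\frac1{\nu_i+N_is},
\]
and put $\rho=\sum_j\rho_j$. We call $j$ the \emph{index} of the terms in this
sum. If only a polynomial $f$ is given, we take the origin and the standard
volume form, and we write $\rho_{f,j}$ and $\rho_f$. Thus
$\widehat\rho_f=Z_f$.

\head{Lemma A.} (a) The $\rho_j$ do not depend on the resolution. They do not
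change if we multiply $f$ or $\omega$ by a unit, or pass to an \'etale
neighbourhood of $x$.

(b) Let $\phi:X'\to X$ be proper and birational, with $X'$ normal. Then
$\rho_j$ is the integral over $\phi^{-1}(x)$, with respect to the Euler
characteristic, of the functions $\rho_j$ attached to $\phi^*f$ and
$\phi^*\omega$ at the points of this fibre.

\head{Proof.} The independence is that of the twisted topological zeta
functions of \cite{DL92}, from which the $\widehat\rho_j$ are obtained by
M\"obius inversion. We recall the usual argument, since our setting is more
general. Adding a component with $(N_i,\nu_i)=(0,1)$ changes nothing. By weak
factorization \cite{AKMW}, it is then enough to consider the blow-up of a
smooth centre having normal crossings with the divisor. \'Etale locally this
is a toric blow-up. The computation in the proof of Lemma B(a) below gives the
same answer for all toric resolutions, so the sums agree. The other statements
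in (a) follow because a resolution stays a resolution, with the same numerical
data, under these operations. For (b), use a resolution which dominates $X'$
and Fubini's theorem for the Euler characteristic. $\qquad\Box$

\vspace{0.5cm}

For $\xi\in\Z^2$ we write $j\mid\xi$ if $\xi\in j\Z^2$, and we put
\[
T(\xi)=\overline\rho-\sum_{j\mid\xi}j^2\rho_j .
\]
This is an exponential polynomial which depends periodically on $\xi$. For an
integer $e\geq1$, let $T_e$ be its mean value over $\xi\in e\Z^2$. The elements
divisible by $j$ have density $\gcd(j,e)^2/j^2$ in $e\Z^2$. Hence
\begin{equation}\label{mean}
T_e=\overline\rho-\sum_j\gcd(j,e)^2\rho_j .
\end{equation}
For a polynomial $f$ we write $T_f(\xi)$ and $T_{f,e}$. Since $Z_f(0)=1$, we
have
\begin{equation}\label{TZ}
\widehat T_{f,1}(s)=\frac{1-(1+s)Z_f(s)}{s}.
\end{equation}
So prescribing $Z_f$ amounts to prescribing $T_{f,1}$.

Let $\sigma$ be a strictly convex rational cone of full dimension with respect
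to a lattice. Let $N\neq0$ and $\nu$ be integral linear forms, with $N\geq0$
and $\nu>0$ on $\sigma\setminus\{0\}$. Define $\rho_\sigma$ by
\[
\widehat\rho_\sigma(s)=\int_\sigma\exp\bigl(-\nu(v)-sN(v)\bigr)\,dv,
\]
where $dv$ is normalized by the lattice. In other words, $\rho_\sigma(u)\,du$
is the image under $N$ of the measure $\exp(-\nu(v))\,dv$. By triangulating
$\sigma$ without new rays, we see that the exponents of $\rho_\sigma$ are among
the ratios $\nu/N$ on the rays where $N>0$. The order of a pole of
$\widehat\rho_\sigma$ is at most the number of these rays.

The next two lemmas are local forms of the computation with Newton polyhedra
in \cite[Section 5]{DL92}.

\head{Lemma B.} Let $X$ be the affine toric variety of $\sigma$ and $x$ its
fixed point. Let $f$ be the monomial with exponent $N$, and let $\omega$ be the
monomial with exponent $\nu$ times the invariant form of the torus.

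(a) Let $j$ be the greatest common divisor of the values of $N$ on the lattice.
Then $\rho_j=\rho_\sigma$, and $\rho_{j'}=0$ for $j'\neq j$.

(b) Replace $X$, $x$, $\omega$ by $X\times\A^1$, $(x,0)$, $\omega\wedge d\tau$.
This changes none of the $\rho_j$. If we also replace $f$ by $\tau f$, then
only the index $1$ occurs, and $T(\xi)=\overline\rho_\sigma$ for all $\xi$.

\head{Proof.} (a) Take a regular subdivision of $\sigma$. The strata are torus
orbits, and only the fixed points have nonzero Euler characteristic. A fixed
point corresponds to a cone spanned by a lattice basis. Its index is therefore
$j$, and its term is the integral of $\exp(-\nu-sN)$ over that cone.

(b) Apply (a) to $\sigma\times\mathbb{R}_{\geq0}$. In the second case we get
$\widehat\rho=\widehat\rho_1=\widehat\rho_\sigma/(1+s)$. So the transform of
$T(\xi)=\overline\rho-\rho$ is
$(\widehat\rho_\sigma(0)-\widehat\rho_\sigma(s))/s$. $\qquad\Box$

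\head{Lemma C.} Consider $f=x^U+x^V$ at the origin of $\A^k$, with a monomial
form $\omega$. Suppose that $U-V$ has a positive and a negative entry, and put
$\gamma=\gcd(U-V)$. Let $\sigma_U$, $\sigma_V$ and $\sigma_0$ be the parts of
$\mathbb{R}_{\geq0}^k$ where $U\leq V$, $V\leq U$ and $U=V$, and take
$N=\min(U,V)$ on each of them. Let $j_0$ be the greatest common divisor of the
values of $N$ on $\sigma_0\cap\Z^k$. Then the $\rho_j$ consist of four
contributions:
\begin{enumerate}
\item[(i)] $\rho_{\sigma_U}$, of index $\gcd(U)$;
\item[(ii)] $\rho_{\sigma_V}$, of index $\gcd(V)$;
\item[(iii)] $-\gamma\rho_{\sigma_0}$, of index $j_0$;
\item[(iv)] a term of index $1$, which contributes
$\gamma\overline\rho_{\sigma_0}$ to every $T(\xi)$.
\end{enumerate}
The lattice measure on $\sigma_0$ is $\gamma\,\delta(U(v)-V(v))\,dv$, where
$\delta$ is the Dirac measure.

\head{Proof.} Apply Lemma A(b) to the toric modification given by $\sigma_U$
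and $\sigma_V$. Its fibre over the origin consists of two fixed points and an
orbit $\C^*$. At the fixed points, $f$ is a unit times $x^U$ or $x^V$. Along
the orbit, $f=x^U(1+\tau^\gamma)$ for a coordinate $\tau$ on $\C^*$. The second
factor has $\gamma$ simple zeros, whose complement has Euler characteristic
$-\gamma$. Now use Lemma B. The last statement holds because $(U-V)/\gamma$ is
primitive. $\qquad\Box$

\vspace{0.5cm}

We write $f\oplus g$ for the sum of two polynomials in disjoint sets of
variables. The following is a topological form of the Thom--Sebastiani theorem
of Denef and Loeser \cite{DL99}. Formulas for the case $g=z^k$ are in
\cite{ACLM1} and \cite{AGGL}.

\head{Proposition 1.} We have $T_{f\oplus g}(\xi)=T_f(\xi)\,T_g(\xi)$ for all
$\xi\in\Z^2$.

\head{Proof.} Apply Lemma A(b) to the product of resolutions of $f$ and $g$.
\'Etale locally a unit can be absorbed into a coordinate. So we may assume
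that $f$, $g$ and the two forms are monomials. Let $j,j'$ be the greatest
common divisors of the exponents of $f,g$, and let $\rho,\rho'$ be the
corresponding functions. Let $\eta$ be $j^2$ if $j\mid\xi$ and $0$ otherwise,
and define $\eta'$ in the same way. In Lemma C we have
\[
\gamma=\gcd(j,j'),\quad j_0=jj'/\gamma,\quad
\rho_{\sigma_U}=\rho\,\overline{\rho'},\quad
\rho_{\sigma_V}=\overline\rho\,\rho',\quad
\rho_{\sigma_0}=\gamma\rho\rho'.
\]
The terms (i) and (ii) contribute
$\overline\rho\,\overline{\rho'}-\eta\rho\,\overline{\rho'}
-\eta'\overline\rho\,\rho'$ to $T(\xi)$. The terms (iii) and (iv) together
contribute $\gamma j_0^2\rho_{\sigma_0}$ if $j_0\mid\xi$, and $0$ otherwise.
In both cases this is $\eta\eta'\rho\rho'$. The sum is
$(\overline\rho-\eta\rho)(\overline{\rho'}-\eta'\rho')$. $\qquad\Box$

\head{Proposition 2.} (a) Let $f$ be weighted homogeneous of degree $1$ for
positive rational weights $w_1,\ldots,w_k$, with an isolated critical point at
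the origin. Then
\[
T_f(\xi)=\exp\bigl(-(w_1+\cdots+w_k)u\bigr)
\prod_{i:\,w_i\xi\in\Z^2}\Bigl(1-\frac1{w_i}\Bigr).
\]

(b) The polynomial $b_k=(y_1\cdots y_k)^2+y_1^{2k+1}+\cdots+y_k^{2k+1}$ has an
isolated critical point at the origin, and $T_{b_k}(0,0)$ is $\exp(-u/2)$ times
a polynomial of degree exactly $k-1$.

\head{Proof.} (a) Take the weighted blow-up of the origin. Its exceptional
divisor has numerical data $(d,\nu)$ with $\nu/d=\sum w_i$. At a point of this
divisor, the blow-up is \'etale locally the quotient of an affine space with
coordinates $z,y_1,\ldots,y_{k-1}$ by a diagonal cyclic group. Since the
critical point is isolated, the coordinates can be chosen so that, up to
units, $\omega=z^{\nu-1}dz\,dy$ and $f$ is $z^d$ or $z^dy_1$.

In the first case Lemma B(a) shows that the local $\widehat\rho_j$ are
multiples of $1/(\nu+ds)$. In the second case only the index $1$ occurs, and
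$\widehat\rho$ is a multiple of $1/((\nu+ds)(1+s))$. The transform of
$\overline\rho-\rho$ is then again a multiple of $1/(\nu+ds)$. By Lemma A(b),
$T_f(\xi)$ is a multiple of $\exp(-\nu u/d)$.

We find the constant by putting $u=0$ on an ordinary embedded resolution. We
have $\overline\rho(0)=Z_f(0)=1$, and the terms with $|I|>1$ vanish at $u=0$.
So the constant is
\[
1-\sum_{N_i\mid\xi}N_i\,\chi\bigl(E_{\{i\}}^\circ\cap\pi^{-1}(0)\bigr).
\]
By A'Campo's formula \cite{AC}, the sum is the Lefschetz number of the $c$-th
power of the monodromy, where $c=\gcd(\xi)$. The monodromy acts on $\{f=1\}$
with finite order, multiplying the $i$-th variable by
$\exp(2\pi\sqrt{-1}\,w_i)$. So the Lefschetz number is the Euler characteristic
of the fixed locus. This locus is the Milnor fibre of the restriction of $f$ to
the variables with $cw_i\in\Z$. The restriction has an isolated critical point,
because the other partial derivatives vanish on this subspace. Its Milnor
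number is $\prod(1/w_i-1)$ by \cite{MO}, and the formula follows. If there are
no such variables, the fixed locus is empty and the constant is $1$.

(b) The Newton polyhedron meets all coordinate axes. It has $k$ compact facets.
Each is a simplex spanned by $(2,\ldots,2)$ and all but one of the other
exponents. The vertices of a compact face are linearly independent, so $b_k$ is
non-degenerate and its critical point is isolated.

Apply Lemma A(b) to the toric modification given by the dual fan. By
non-degeneracy, Lemma B applies at every point of the fibre, with $\sigma$ a
cone of this fan. Exactly $k$ rays have $N>0$, and they all have $\nu/N=1/2$.
So $1/2$ is the only exponent. The only cone which contains all these rays is
the cone $\sigma$ that they span, which is dual to $(2,\ldots,2)$. Its index is
$2$, and $\rho_\sigma=\lambda u^{k-1}\exp(-u/2)$ with $\lambda>0$. It
contributes $\overline\rho_\sigma-4\rho_\sigma$, with leading coefficient
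$-2\lambda$. All other cones give terms of smaller degree. $\qquad\Box$

\aside{Remark.} Up to normalization, the mean value of the product in (a) is
Vafa's formula for the Euler number of a Landau--Ginzburg orbifold \cite{Vafa}.
We will use that this number can vanish, and that its sign is not determined by
the number of variables.

\vspace{0.5cm}

Let $D\geq2$ be an integer. We call the data $(X,f,\omega,x)$
\emph{$D$-split} if $\rho_j=0$ whenever $j$ is neither prime to $D$ nor
divisible by $D$. We put $\rho^{(D)}=\sum_{D\mid j}\rho_j$.

\head{Proposition 3.} For an integer $q\geq1$, put $\ell=2q+1$, $D=q\ell$,
$\mu=(\ell-1)^2(D-1)$ and
\[
g=v_1^\ell+v_2^\ell+v_3^D .
\]
If the polynomial $f$ is $D$-split, then
\[
T_{f\oplus g,1}=\mu\exp(-u/q)\,\rho_f^{(D)}.
\]

\head{Proof.} The weights of $g$ add up to $1/q$. By Proposition 2(a),
$T_g(\xi)$ depends only on $\xi$ modulo $D$, and
\[
T_{g,1}\exp(u/q)=1-\frac1{\ell^2}
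+\frac{(1-\ell)^2}{\ell^2}\Bigl(1-\frac{D}{q^2}\Bigr)
=\frac{\ell^2-1-4q(q+1)}{\ell^2}=0 .
\]
Hence $T_{g,j}=0$ for all $j$ prime to $D$. If $D\mid j$, then
$T_{g,j}=-\mu\exp(-u/q)$. Taking mean values in Proposition 1 gives
\[
T_{f\oplus g,1}=\overline\rho_f\,T_{g,1}-\sum_j\rho_{f,j}\,T_{g,j},
\]
and the result follows. $\qquad\Box$

\aside{Remark.} For $q=1$ and $f=x^3$ we get $\frac83\exp(-4u/3)$. By
(\ref{TZ}), this corresponds to the zeta function $(4-5s)/((1+s)(4+3s))$. One
blow-up of the cone over a smooth cubic surface gives the same answer.

\section{Results involving several singularities}

We now construct $D$-split polynomials for which $\rho^{(D)}$ is a sum of
chosen terms. The local model is the one which appears after blowing up a
superisolated or L\^e--Yomdin singularity. Zeta functions of such singularities
are computed in \cite{ACLM2} and \cite{AGGL}.

\head{Proposition 4.} Let $h\neq0$ be a polynomial in $y_1,\ldots,y_m$ with
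$h(0)=0$. Let $d,e,\nu$ be positive integers and put $N=d+e$. Suppose that
$D\geq2$ divides $N$ and is prime to $d$. Then the function $z^d(h(y)+z^e)$,
with the form $z^{\nu-1}dz\,dy$, is $D$-split at the origin, and
\[
\rho^{(D)}(u)=\frac1N\exp(-\nu u/N)\,T_{h,e}(eu/N).
\]

\head{Proof.} Apply Lemma A to the product of $\A^1$ and a resolution of $h$.
This reduces us to $h=y^W$, with $dy$ replaced by a monomial form. Put
$j=\gcd(W)$, and let $\varphi$ be the function $\rho$ of these monomial data.

We use Lemma C with $U=(d,W)$ and $V=(N,0)$, so that $\gamma=\gcd(e,j)$. The
indices of (i) and (iv) divide $d$, and those of (ii) and (iii) are multiples
of $N$. This proves the first statement. The cone $\sigma_V$ consists of the
$(v_0,v)$ with $W(v)\geq ev_0$, and on it $u=Nv_0$. Integrating over $v$ gives
\[
\rho_{\sigma_V}(u)=\frac1N\exp(-\nu u/N)\,\overline\varphi(eu/N),
\qquad
\rho_{\sigma_0}(u)=\frac\gamma N\exp(-\nu u/N)\,\varphi(eu/N).
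\]
Now $\rho^{(D)}=\rho_{\sigma_V}-\gamma\rho_{\sigma_0}$, and
$\overline\varphi-\gamma^2\varphi$ is the mean value (\ref{mean}).
$\qquad\Box$

\vspace{0.5cm}

In the next proposition the local models are placed on a divisor with numerical
data $(d,\nu)=(at,t)$. It matters that $t$ can grow while the ratio $\nu/d$
stays fixed.

\head{Proposition 5.} Let $m\geq3$, and let $\mathcal H$ be a finite set of
polynomials over $\Q$ in $m$ variables, each vanishing at the origin and having
an isolated critical point there. There is an integer $a_0$ such that the
following holds for every integer $a\geq a_0$, every $C>0$, and every integer
$t$ which is large enough in terms of $\mathcal H$ and $C$.

Let $(h_1,e_1),\ldots,(h_l,e_l)$ be elements of $\mathcal H\times\Z_{>0}$, with
$l\leq Ct$, and put $N_i=at+e_i$. Let $D\geq2$ be prime to $a(m+1)t$ and divide
all $N_i$. Then there is a $D$-split polynomial $f$ over $\Q$ in $m+1$
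variables, with an isolated singularity at the origin, such that
\begin{equation}\label{add}
\rho_f^{(D)}(u)=\sum_{i=1}^l\frac1{N_i}\exp(-tu/N_i)\,T_{h_i,e_i}(e_iu/N_i).
\end{equation}

\head{Proof.} Choose $L$ such that $(y)^L\subset(y)J_h^2$ in the local ring at
the origin for all $h\in\mathcal H$, where $J_h$ is the Jacobian ideal. We use
the following standard consequence, due to Tougeron.

\begin{enumerate}
\item[$(*)$] If $r(y,z)$ is a polynomial in the ideal $(y)^L$, then there are
\'etale local coordinates $(y',z)$ at the origin with $h(y')=h(y)+r(y,z)$.
\end{enumerate}
Indeed, write $r=\sum c_{ij}\,\partial_ih\,\partial_jh$ with $c_{ij}(0)=0$, and
try $y_i'=y_i+\sum_jU_{ij}\,\partial_jh$. By Taylor's formula it is enough to
solve a system $U_{ij}+(\text{terms of order}\geq2\text{ in }U)=c_{ij}$. The
implicit function theorem gives a solution with $U(0)=0$.

Put $a_0=L+1$, $d=at$ and $b=t-m$. We may assume that $b\geq2$.

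\vspace{2mm}
\emph{Choice of points.} Put $\kappa=\lceil\sqrt{Ct}\,\rceil$. Choose distinct
points $p_1,\ldots,p_l$ of $\mathbb P^{m-1}$ of the form $[1:i:j:0:\cdots:0]$,
with integers $1\leq i,j\leq\kappa$. Each of them is cut out by some of the
linear forms
\[
x_2-ix_1,\quad x_3-jx_1\quad(1\leq i,j\leq\kappa),\qquad x_4,\ldots,x_m .
\]
For any $p\in\mathbb P^{m-1}$, take the product of those forms which do not
vanish at $p$, and raise it to the power $L$. The result vanishes to order at
least $L$ at each $p_i\neq p$, and it does not vanish at $p$. Consequently, in
every degree at least $(2\kappa+m+1)L$, we can prescribe a form modulo the
$L$-th power of the maximal ideal at all $p_i$, together with its value at any
other point. For $t$ large, this applies in all degrees at least $b$.

\vspace{2mm}
\emph{The polynomial.} We take
\[
f(x,w)=w^{a(m+1)}+\sum_{k=0}^aw^kP_k(x)+\sum_{N\in\{N_1,\ldots,N_l\}}Q_N(x),
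\]
where $P_k$ is a form of degree $d-bk$ and $Q_N$ is a form of degree $N$. We fix
$P_a=x_1^{am}+\cdots+x_m^{am}$. All the other forms have degree at least $b$.

The equation $\sum w^kP_k=0$ defines a hypersurface $S$ in the total space of
$\mathcal O(b)$ over $\mathbb P^{m-1}$. We view the $p_i$ as points of the zero
section. Around $p_i$ we use the coordinates $y_1=w/x_1^b$ and
$y_k=x_k/x_1-(x_k/x_1)(p_i)$ for $2\leq k\leq m$, and we dehomogenize by
$x_1=1$. We require that, modulo $(y)^L$ at $p_i$,
\begin{equation}\label{jets}
\sum_ky_1^kP_k\equiv h_i(y),\qquad Q_{N_i}\equiv1,\qquad
Q_N\equiv0\ \text{ for }N\neq N_i .
\end{equation}
By the choice of the points, the solutions form a nonempty affine space over
$\Q$. Within this space we can change the value of the equation of $S$ at any
point other than the $p_i$. Off the zero section we vary $P_L$, which is
unconstrained, and on it we vary $P_0$. By Bertini's theorem, there is a
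solution over $\Q$ for which $S$ is smooth outside the $p_i$. We fix one.

\vspace{2mm}
\emph{A partial resolution.} Blow up the origin, with exceptional divisor
$E_1$. For $j=1,\ldots,b-1$, blow up the intersection of $E_j$ with the strict
transform of $\{w=0\}$, and call the new divisor $E_{j+1}$. The composite is an
isomorphism outside the origin. Let $\bar x$ denote a vector with one entry
equal to $1$. For $1\leq j<b$ there are charts
\[
x=z_1z_2\bar x,\qquad w=z_1^jz_2^{j+1},
\]
with $E_j=\{z_1=0\}$ and $E_{j+1}=\{z_2=0\}$. In such a chart, $f$ is
$z_1^{a(m+j)}z_2^{a(m+j+1)}$ times
\[
P_a(\bar x)+(z_1^{j-1}z_2^j)^{am}
+\sum_{k<a}(z_1^{b-j}z_2^{b-j-1})^{a-k}P_k(\bar x)+z_1z_2(\cdots).
\]
So $E_j$ has multiplicity $a(m+j)$. The strict transform of $\{f=0\}$ cuts out
the smooth divisor $\{P_a=0\}$ on each $E_j\cap E_{j+1}$, and also on $E_j$ if
$1<j<b$. On $E_1$ it cuts out the smooth divisor $\{P_a+w^{am}=0\}$.

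The set $E_b\setminus E_{b-1}$ is the total space of $\mathcal O(b)$. It is
covered by charts $x=z\bar x$, $w=z^by_1$. In these charts the volume form
vanishes to order $m+b-1=t-1$ along $z=0$, and
\[
f=z^d\Bigl(\sum_ky_1^kP_k(\bar x)+z^{am(b-1)}y_1^{a(m+1)}
+\sum_Nz^{N-d}Q_N(\bar x)\Bigr).
\]
Here the strict transform cuts out $S$. We conclude that the total transform
has normal crossings at every point of the exceptional fibre other than the
$p_i$. By (\ref{jets}) and $(*)$, there are \'etale local coordinates at $p_i$
in which
\[
f=z^d\bigl(h_i(y')+z^{e_i}\bigr).
\]
Near each point of the fibre, the strict transform is therefore reduced and
smooth outside the fibre. Hence the singularity of $f$ is isolated.

\vspace{2mm}
\emph{The indices.} We apply Lemma A(b). Consider first the points other than
the $p_i$. Those on the strict transform have index $1$. The remaining points
of $E_j\cap E_{j+1}$ have index $a$. The points which lie only on $E_1$ or only
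on $E_b$ have index $a(m+1)$ or $at$. All these numbers are prime to $D$. For
$1<j<b$, the points which lie only on $E_j$ form a $\C^*$-bundle over
$\{P_a\neq0\}$, so they contribute zero. Finally, Proposition 4 applies at each
$p_i$, with $\nu=t$. This shows that $f$ is $D$-split and proves (\ref{add}).
$\qquad\Box$

\vspace{0.5cm}

Formula (\ref{add}) only allows us to add. We therefore need local models which
give terms of each degree and of both signs.

\head{Lemma D.} Let $K\geq1$ and $c\geq0$ be integers, and put $m=K+4+c$. There
exist a finite set $\mathcal H$ as in Proposition 5, a rational number
$\beta>(c+3)/2$, a prime $p$, and positive integers $M$ and $B$, with the
following properties.

(a) Both $\beta$ and $M$ are $p$-adic units.

(b) For each $h\in\mathcal H$ there is $\Phi_h\in\Q[u]$ such that
$T_{h,e}=\Phi_h(u)\exp(-\beta u)$ for all $e$ which are divisible by $M$ and
prime to $p$.

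(c) Every element of $B\,\Z[u]$ of degree less than $K$ is a finite sum of
polynomials $\Phi_h$, repetitions being allowed.

\head{Proof.} For $1\leq k\leq K$, consider the polynomial in $K+1+c$ variables
\[
h_k=b_k\oplus\sum_{i=1}^{K+1-k}v_i^{2(K+1-k)}\oplus\sum_{i=1}^cw_i^2 .
\]
Let $M_0$ be a common period of the functions $T_{h_k}(\xi)$. By Propositions 1
and 2, for $M_0\mid\xi$ we have
\[
T_{h_k}(\xi)=\Psi_k(u)\exp\bigl(-(1+c/2)u\bigr),
\]
where $\Psi_k\in\Q[u]$ has degree exactly $k-1$.

Choose a prime $p=2r-1$ larger than $M_0$ and $c+7$, and put $M=2rM_0$. The
polynomials
\[
h^+=x^p+xy^r+yz^2,\qquad h^-=x^2+y^{2r}+z^{2r}
\]
are weighted homogeneous and have isolated critical points. The weights of $h^+$
are
\[
\frac1p,\qquad\frac{p-1}{pr},\qquad\frac{pr-p+1}{2pr}.
\]
For both polynomials the weights add up to $1/2+1/r$.

Let $2r\mid\xi$, and consider the product in Proposition 2(a). For $h^-$ it is
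$-p^2$. For $h^+$ it is $1$ if $p\nmid\xi$, and it is $-(pr+p-1)$ if
$p\mid\xi$. So if $M\mid e$ and $p\nmid e$, its mean value over $e\Z^2$ for
$h^+$ is
\[
\frac{(p^2-1)-(pr+p-1)}{p^2}=\frac{r-2}{p}>0 .
\]

Let $\mathcal H$ consist of the polynomials $h_k\oplus h^\pm$, and put
$\beta=(c+3)/2+1/r$. Modulo $p$ we have $\beta\equiv(c+7)/2$ and $M\equiv M_0$,
which gives (a). Proposition 1 gives (b), the polynomials $\Phi_h$ being
$\frac{r-2}p\Psi_k$ and $-p^2\Psi_k$. These are rational multiples of $\Psi_k$
of opposite signs, so their finite sums form a group. This group spans the
space of polynomials of degree less than $K$ over $\Q$, which gives (c).
$\qquad\Box$

\section{The topological zeta functions of isolated singularities}

\head{Proposition 6.} Let $A>0$ be a real number and $K\geq1$ an integer. Let
$T=\sum_\alpha F_\alpha(u)\exp(-\alpha u)$ be an exponential polynomial with
$\alpha\leq A$ and $\deg F_\alpha<K$ for all its exponents. For every integer
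$n\geq2A+K+7$, there is a polynomial $F$ over $\Q$ in $n$ variables, with an
isolated singularity at the origin, such that $T_{F,1}=T$.

\head{Proof.} Put $c=n-K-8$. This integer is at least $2A-1$, so it is
nonnegative. Take $\mathcal H,\beta,p,M,B$ as in Lemma D. Then $m=n-4$ and
$\beta>A$. We choose three integers $q$, $a$ and $t$, in this order. Below,
$\alpha$ runs over the exponents of $T$.

\vspace{2mm}
\emph{Choice of $q$.} Let $\Pi$ be the product of $M$, of $m+1$, and of the
numerator and denominator of $\beta$. Choose a positive $q\equiv-1\bmod\Pi$ so
large that
\[
\alpha'=\alpha-1/q
\]
is positive for all $\alpha$. Let $D$, $\mu$ and $g$ be as in Proposition 3.
Then $D=q(2q+1)\equiv1\bmod\Pi$. Let $\mathcal R$ be the ring of rational
numbers whose denominator is prime to $pD$. Both $\beta$ and $M$ are units in
$\mathcal R$.

\vspace{2mm}
\emph{Choice of $a$.} Let $k\geq1$ be a large integer. Choose $a\geq a_0$ such
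that $a\alpha'>1$ for all $\alpha$, and such that
$a\beta-1\in(pD)^k\mathcal R$. Then $a$ is prime to $pD$. Put
\[
\lambda_\alpha=\frac{a\beta-1}{\beta-\alpha'},\qquad
\varepsilon_\alpha=\lambda_\alpha-a=\frac{a\alpha'-1}{\beta-\alpha'}.
\]
These rational numbers are positive, and
\begin{equation}\label{exponent}
1+\beta\varepsilon_\alpha=\alpha'\lambda_\alpha .
\end{equation}
We take $k$ so large that $\lambda_\alpha\in pD\,\mathcal R$ and
$\frac{\lambda_\alpha}{B\mu}F_\alpha\in\mathcal R[u]$ for all $\alpha$. This is
possible because $\beta-\alpha'$, $B$, $\mu$ and $F_\alpha$ do not depend on
$a$. It follows that $\varepsilon_\alpha$ is congruent to $-a$ modulo
$pD\,\mathcal R$, so it is a unit in $\mathcal R$. Hence
\[
G_\alpha(u)=\frac{\lambda_\alpha}{B\mu}\,
F_\alpha\Bigl(\frac{\lambda_\alpha}{\varepsilon_\alpha}u\Bigr)
\]
has its coefficients in $\mathcal R$.

\vspace{2mm}
\emph{Choice of $t$.} By what we have just seen, there is a positive integer
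$t_0$ prime to $pD$ such that, for all $\alpha$,
\[
t_0\lambda_\alpha\in D\Z,\qquad t_0\varepsilon_\alpha\in M\Z,\qquad
t_0G_\alpha\in\Z[u].
\]
By Lemma D(c), there is for each $\alpha$ a finite list of elements of
$\mathcal H$ whose polynomials $\Phi_h$ add up to $Bt_0G_\alpha$. Let $C$ be a
positive number which is at least the total length of these lists.

Take $t=t_0t_1$, where $t_1$ is prime to $pD$ and large enough for Proposition
5. Repeat the list for $\alpha$ exactly $t_1$ times, and pair each of its
members with $e_\alpha=t\varepsilon_\alpha$. This gives at most $Ct$ pairs. The
integer $e_\alpha$ is divisible by $M$ and prime to $p$. The integer
$at+e_\alpha=t\lambda_\alpha$ is divisible by $D$, and $D$ is prime to
$a(m+1)t$.

Proposition 5 now gives a $D$-split polynomial $f$ in $n-3$ variables with an
isolated singularity. By (\ref{add}), Lemma D(b) and (\ref{exponent}),
\begin{align*}
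\rho_f^{(D)}(u)
&=\sum_\alpha\frac1{t\lambda_\alpha}\,
Bt\,G_\alpha\Bigl(\frac{\varepsilon_\alpha}{\lambda_\alpha}u\Bigr)
\exp\Bigl(-\frac{1+\beta\varepsilon_\alpha}{\lambda_\alpha}u\Bigr)\\
&=\frac1\mu\sum_\alpha F_\alpha(u)\exp(-\alpha'u).
\end{align*}
The polynomial $F=f\oplus g$ has $n$ variables and an isolated singularity at
the origin. Proposition 3 gives $T_{F,1}=T$. $\qquad\Box$

\head{Theorem 7.} For a rational function $R(s)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ lies in $\Q(s)$, its poles are negative rational numbers,
$R(0)=1$ and $R(\infty)=0$.
\item[(ii)] $R$ is the local topological zeta function of a nonzero ideal which
vanishes at the origin.
\item[(iii)] $R=Z_F$ for a polynomial $F$ over $\Q$ with an isolated singularity
at the origin.
\end{enumerate}
If these conditions hold, and the poles of $R$ lie in $[-A,0)$ and have order at
most $K$, then $F$ can be found in $n$ variables for every $n\geq2A+K+7$.

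\head{Proof.} Clearly (iii) implies (ii), and we saw in the introduction that
(ii) implies (i). Assume (i). The function $(1-(1+s)R(s))/s$ is regular at $0$
and vanishes at infinity. Each of its poles is a pole of $R$ of at least the
same order. So it is the transform of an exponential polynomial $T$ to which
Proposition 6 applies. The resulting $F$ satisfies $Z_F=R$ by (\ref{TZ}).
$\qquad\Box$

\head{Corollary 8.} Let $R$ be admissible.

(a) $R$ is the zeta function of a hypersurface with a rational singularity at
the origin if and only if all poles of $(1+s)R$ are less than $-1$. In that
case the singularity can be chosen isolated.

(b) Let $c\geq1$ be an integer. Suppose that the poles of $R$ lie in $[-A,1-c)$
and have order at most $K$. If
\[
A\leq\frac{n+c-1}{2}-\frac{K+7}{2},
\]
then $R$ is the zeta function of an isolated complete intersection singularity
given by $c$ equations in $\A^n$.

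\head{Proof.} (a) A rational hypersurface singularity is canonical. By inversion
of adjunction, every exceptional divisor over a neighbourhood of the origin then
has $\nu_i>N_i$ \cite[Corollary 5.24 and Theorem 5.50]{KM}. So the condition is
necessary.

Conversely, if it holds, all exponents of the function $T$ in the previous proof
are larger than $1$. By Proposition 6, there is an isolated singularity $F$ with
$T_{F,1}=T\exp(u)$. Since $T_{xy}(\xi)=\exp(-u)$ for all $\xi$, the zeta
function of $F\oplus xy$ is $R$. Up to a unit, $F$ restricts to a power $z^k$ on
a general line through the origin. So $F\oplus xy$ has a Du Val singularity as a
linear section, and it is rational by Elkik's theorem \cite[Theorem 5.42]{KM}.

(b) Define $\varphi$ by $\widehat\varphi=(1-R)/s$. Then $\varphi(0)=1$, and
$\psi=\varphi\exp((c-1)u)$ is an exponential polynomial. The function
$1-s\widehat\psi$ is admissible, and its poles lie in $[-(A-c+1),0)$ and have
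order at most $K$. By Theorem 7, it equals $Z_F$ for an isolated singularity $F$
in $n-c+1$ variables. This means that $\overline\rho_F=\psi$.

Consider the ideal $(F,x_1,\ldots,x_{c-1})$, where the $x_i$ are new variables,
and let $Z$ be its zeta function. On the product of $\A^{c-1}$ and a resolution
of $F$, this ideal is locally monomial. The computation of Lemma B(a) applies to
a toric principalization, with $N(v)$ replaced by
$\min(N(v),v_1',\ldots,v_{c-1}')$. Each new variable multiplies the mass of the
region where this minimum exceeds $u$ by $\exp(-u)$. Hence $(1-Z)/s$ is the
transform of $\psi\exp(-(c-1)u)=\varphi$, and $Z=R$. $\qquad\Box$

\aside{Example.} Every admissible function with simple poles in $[-1/2,0)$ is
the zeta function of an isolated singularity in nine variables. One of them is
\[
\frac{1+s^2}{(1+2s)(1+3s)(1+5s)},
\]
which has no pole at $-1$ and has no real zero. On the other hand, for integers
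$A\geq2$ and $K\geq1$, the admissible functions
\[
\frac{A}{A+s}\qquad\text{and}\qquad\frac1{(1+s)^K}
\]
need at least $2A$ and $K$ variables respectively, the first by \cite{Segers}.
So the coefficients of $A$ and $K$ in Theorem 7 are both optimal.

\end{document}
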